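# Small holes with arbitrary centres for multimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula for the escape rate through a small hole, uniform in the position of the hole, for multimodal maps with no growth condition on their critical orbits. For the absolutely continuous invariant measure of a topological Collet–Eckmann map, we obtain the local escape rate at every point, along a set of radii of density one. The exceptional radii cannot be removed: at a non-periodic point of a quadratic Misiurewicz map, the normalised escape rate can accumulate on all of $[0,1]$. We also treat all centres for Hölder potentials, where an expectation of Demers and Todd turns out to be false.

## 1. Introduction

### 1.1 Setting

Let $I$ be a compact interval. Throughout, $f:I\to I$ is a topologically exact $C^3$ map with finitely many critical points, all non-flat. We assume that its Schwarzian derivative is non-positive and that all periodic points are hyperbolic repelling. Let $\chi_{\inf}$ be the infimum of the Lyapunov exponents of invariant probability measures. Put
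$$PC_n=\{f^k(c): Df(c)=0,\ 1\le k\le n\}.$$
Points of $\bigcup_nPC_n$ are *postcritical*.

A potential $\phi$ is *admissible* if it is Hölder continuous or equal to $-t\log|Df|$, and $\sup_\nu\int\phi\,d\nu<P(\phi)$. The supremum is over invariant probability measures and $P$ is the pressure. For geometric potentials this means $t\in(t^-,t^+)$, the interval between the condensation and freezing points. Put
$$g=e^{\phi-P(\phi)},\qquad g_n=\prod_{j<n}g\circ f^j,\qquad L\psi(x)=\sum_{f(y)=x}g(y)\psi(y).$$

We use the following facts from [LR1, Theorems A, B] and [PR, Theorem A]. For admissible $\phi$ there is a non-atomic probability measure $m$ of full support which is conformal: $\int L\psi\,dm=\int\psi\,dm$. The unique equilibrium state $\mu=\rho\,m$ is absolutely continuous and mixing. For geometric potentials, $m$ is ergodic.

For a hole $H\subset I$ define
$$S_n=\{x:f^jx\notin H,\ 0\le j<n\},\qquad \operatorname{esc}(H)=-\lim_{n\to\infty}\tfrac1n\log\mu(S_n),$$
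$$a_n(H)=\mu\{x\in H:f^jx\notin H,\ 1\le j\le n\},\qquad L_H\psi=L(1_{I\setminus H}\psi).$$
Given $z\in I$, put
$$H_\varepsilon=B(z,\varepsilon)=(z-\varepsilon,z+\varepsilon)\cap I,\qquad R(\varepsilon)=\operatorname{esc}(H_\varepsilon)/\mu(H_\varepsilon).$$
If $z$ is periodic, $p$ denotes its minimal period.

### 1.2 Previous results

The classical dichotomy says that $R(\varepsilon)\to1$ at non-periodic points and $R(\varepsilon)\to1-g_p(z)$ at periodic points. It was proved in uniformly expanding settings in [BY, KL2, FP], and away from the postcritical set in [PU]. Local escape rates are related to extremal indices in [DHY].

The strongest results I know for multimodal maps are those of Demers and Todd [DT1]. They assume $|Df^n(f(c))|\to\infty$ for every critical point $c$, and prove the following.

* For fixed $z$ and small $\varepsilon$, the escape rate exists, there is a limiting conditionally invariant density, and a variational principle holds (Theorem 3.1).
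* For Hölder potentials the dichotomy holds, except possibly at orientation-reversing postcritical periodic points (Theorem 3.5). They expect it to hold there too (Remark 3.6).
* For geometric potentials the dichotomy holds for $t$ in a subinterval $(t^-,t_1)$ of $(t^-,t^+)$. This requires equal critical orders, sufficiently fast polynomial growth of $|Df^n(f(c))|$, and a polynomial lower bound on $\operatorname{dist}(z,PC_n)$ (Theorem 3.7).

They leave open the optimal condition on $z$ (Remark 3.9), and conjecture a modified formula at spikes of the density (Remark 3.11). In [DT2] they treat every $z$, and prove the modified formula, for $t=1$ and unimodal maps with a *finite* critical orbit.

### 1.3 New results

The first theorem needs no growth condition and is uniform over all small holes. Part (a) is a quantitative version, for escape rates, of O'Brien's formula [O].

**Theorem A.** Let $\phi$ be admissible, $q\ge1$ and $\beta\in(0,1]$. There are $C,\mu_0>0$ and $\theta<1$ such that the following hold for every union $H$ of at most $q$ intervals with $0<\mu(H)\le\mu_0$.

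(a) The escape rate exists, and for every $n\ge1$,
$$|\operatorname{esc}(H)-a_n(H)|\le C\big(n\mu(H)^2+\theta^n\big).$$

(b) With $\lambda_H=e^{-\operatorname{esc}(H)}$, we have $|\lambda_H^{-n}\mu(S_n)-1|\le C\mu(H)\log(1/\mu(H))$ for every $n$.

(c) There are a probability density $\rho_H$ with $L_H\rho_H=\lambda_H\rho_H$ and a positive linear functional $\ell_H$ with $\ell_H(1)>0$, such that
$$\|\lambda_H^{-n}L_H^n\psi-\ell_H(\psi)\rho_H\|_{L^1(m)}\le C\theta^n\|\psi\|_{C^\beta}.$$

**Theorem B.** Let $\phi$ be admissible, and assume one of the following.

(i) $\phi$ is Hölder and $z$ is arbitrary.

(ii) $t<0$ and $z$ lies outside a certain finite set of postcritical points.

(iii) $t>0$ and, with $d_n=\operatorname{dist}(z,PC_n)$, there are $c>0$ and $\kappa<P(\phi)+t\chi_{\inf}$ such that $m(B(z,d_n/2))\ge ce^{-\kappa n}$ for all $n$.

If $z$ is not periodic, then $R(\varepsilon)\to1$. If $z$ is periodic, and either $z$ is not postcritical or $Df^p(z)>0$, then $R(\varepsilon)\to1-g_p(z)$. In the remaining case $\rho$ has one-sided limits $\rho_\pm>0$ at $z$, and
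$$R(\varepsilon)=1-g_p(z)\,\frac{\rho_-m_++\rho_+m_-}{\rho_+m_++\rho_-m_-}+o(1),\tag{1}$$
where $m_+=m((z,z+\varepsilon))$ and $m_-=m((z-\varepsilon,z))$.

Theorem B contains Theorems 3.5 and 3.7 of [DT1]; see §4.2. It removes the growth and equal-order hypotheses, covers all of $(t^-,t^+)$, and allows exponential approach when $\chi_{\inf}>0$.

The next theorem has no condition on $z$. It assumes $\chi_{\inf}>0$, the topological Collet–Eckmann condition, which holds for all Collet–Eckmann maps. Such maps have an absolutely continuous invariant probability measure [R, RS]. Hence $P(-\log|Df|)=0$, the value $t=1$ is admissible, and $m$ is normalised Lebesgue measure.

**Theorem C.** Let $\chi_{\inf}>0$ and $t=1$, and let $z\in I$ be arbitrary. Put $\Theta(\varepsilon)=1$ if $z$ is not periodic. If $z$ is periodic, put
$$\Theta(\varepsilon)=1-\mu(H_{\varepsilon/\lambda})/\mu(H_\varepsilon),\qquad\lambda=|Df^p(z)|.$$

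(a) There is a set $G$ with $|G\cap(0,r)|/r\to1$ as $r\to0$, such that $R(\varepsilon)-\Theta(\varepsilon)\to0$ as $\varepsilon\to0$ in $G$.

(b) Suppose that for some $s\ge 0$ and all $u\in(0,1)$ we have $\mu(H_{u\varepsilon})/\mu(H_\varepsilon)\to u^s$. Then $\lim_{\varepsilon\to0}R(\varepsilon)$ exists. It equals $1$ if $z$ is not periodic, and $1-\lambda^{-s}$ if $z$ is periodic.

Part (b) is the formula proposed in [DT1, Remark 3.11].

**Theorem D.** There are maps $1-ax^2$ on $[1-a,1]$, in our class and with non-recurrent critical point, with the following properties.

(a) For one such map and $t=1$, there is a non-periodic point $z$ at which the set of limit points of $R(\varepsilon)$ is $[0,1]$. Moreover $d_n\ge ce^{-\kappa n}$ for some $c,\kappa>0$.

(b) For another, there are an admissible Lipschitz potential and a periodic point $z$ at which $R(\varepsilon)$ has no limit.

Thus neither the exceptional radii in Theorem C(a) nor a bound on $\kappa$ in Theorem B(iii) can be dispensed with. Part (b) disproves the expectation in [DT1, Remark 3.6].

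By Theorem A(b), $\mu(S_{\lfloor s/\mu(H_\varepsilon)\rfloor})-e^{-sR(\varepsilon)}\to0$ for each $s>0$. So Theorems B–D also describe hitting time statistics.

We do not treat every centre for positive $t\neq1$. Nor do we extend the results of [DT1] on measures on the survivor set.

**Conventions.** The letters $C,c$ denote positive constants that may change. Countable sets are ignored where harmless. We write $|E|$ for Lebesgue measure and $\Lambda=\sup|Df|$.

## 2. Laps

Let $\mathcal Z_n$ be the set of *laps* of $f^n$, the open intervals into which the critical points of $f^n$ cut $I$. The family $\mathcal Z_0$ consists of the interior of $I$.

By exactness, all intervals of a given length are mapped onto $I$ by a common iterate. Hence the maximal length of a lap of $f^n$ tends to $0$. Also both endpoints of $I$ are postcritical, being images of interior points. So there is $k_0$ with $\partial I\subset PC_{k_0}$, and
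$$\partial f^nZ\subset PC_{n+k_0}\qquad(Z\in\mathcal Z_n).$$

We use two standard consequences of the Schwarzian condition [MS]. First, $|Df^n|^{-1/2}$ is convex on each $Z\in\mathcal Z_n$. Second (Koebe), on the preimage in $Z$ of an interval $J\subset f^nZ$, the distortion of $f^n$ is bounded in terms of $|J|/\operatorname{dist}(J,\partial f^nZ)$.

For $t>0$ put $\alpha=P(\phi)+t\chi_{\inf}>0$. We call all other admissible potentials the *bounded case*. There $\log g$ is upper semicontinuous and $\sup_\nu\int\log g\,d\nu<0$, so we can choose $\alpha>0$ with $\sup g_n\le Ce^{-\alpha n}$.

Decrease $\beta$, if necessary, so that a Hölder potential is $\beta$-Hölder. For a function $u$ on an interval $J$ put
$$\operatorname{var}_Ju=\sup_{x_0<\dots<x_k}\Big(\sum_i|u(x_i)-u(x_{i-1})|^{1/\beta}\Big)^\beta,\qquad\|u\|_J=\sup_J|u|+\operatorname{var}_Ju.$$
We use right-continuous versions. This norm is submultiplicative and invariant under monotone changes of variable. Restricting to a subinterval and extending by zero multiplies it by at most $3$.

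Fix any $\sigma\in(e^{-\alpha\beta},1)$. Choose $M$ with $\tau:=4^{1/M}\sigma<1$, so that $4^{1/M}<e^\alpha$. Choose $\delta>0$ smaller than the length of every lap of $f^M$.

Call $n\ge1$ a *good time* for $x\in Z\in\mathcal Z_n$ if $\operatorname{dist}(f^nx,\partial f^nZ)\ge\delta$. The set $Z^\circ$ of such $x$ is an interval, possibly empty. Part (a) below is a form of the counting argument for Hofbauer extensions; compare [DoT].

**Lemma 1.**

(a) Let $Z\in\mathcal Z_k$ and $n\ge k$. The points of $Z$ with no good time strictly between $k$ and $n$ meet at most $C4^{(n-k)/M}$ laps of $f^n$.

(b) There is a non-decreasing sequence $D_n=e^{o(n)}$ with $\|g_n\|_{Z^\circ}\le D_n\,m(Z)$ for all $Z\in\mathcal Z_n$.

(c) $m(Z)\le Ce^{-\alpha k}$ for all $Z\in\mathcal Z_k$.

*Proof.* (a) For $X\in\mathcal Z_j$, the set $X\setminus X^\circ$ is covered by two intervals whose $f^j$-images have length at most $\delta$. It therefore meets at most four laps of $f^{j+M}$. Apply this at the times $j=k+1,k+1+M,\dots$ below $n$.

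(b) Assume $Z^\circ\ne\emptyset$. Let $W\subset Z$ be the preimage of the closed $\delta/2$-neighbourhood of $f^nZ^\circ$. Then $m(f^nW)\ge c$, so $\inf_Wg_n\le Cm(Z)$ by conformality.

For geometric potentials, $g_n$ has bounded distortion on $W$ by Koebe, and has at most two monotone pieces. For Hölder potentials, the oscillation of $\log g_n$ on $Z$ is $o(n)$ because laps shrink uniformly, and $\operatorname{var}_Z\log g_n\le Cn$. In both cases (b) follows.

(c) In the bounded case this follows from conformality. Let $t>0$, and take $W$ as above. For some $n_0$ depending only on $\delta$ we have $f^{n+n_0}W=I$. So $W$ contains a fixed point $y$ of $f^{n+n_0}$, and $|Df^n(y)|\ge ce^{n\chi_{\inf}}$. By Koebe, $g_n\le Ce^{-\alpha n}$ on $W$. Hence $m(Z^\circ)\le Ce^{-\alpha n}$ for $Z\in\mathcal Z_n$.

Let $X_k$ be the set of points with no good time after $k$. By (a), it meets $O(4^{n/M})$ laps of $f^n$. The partition $\mathcal Z_1$ generates, and the entropy of $\mu$ is $P(\phi)-\int\phi\,d\mu\ge\alpha>(\log4)/M$. The Shannon–McMillan–Breiman theorem gives $\mu(X_k)=0$.

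For large $n$, the lap of $f^{n+1}$ containing $x$ is mapped onto the lap of $f^n$ containing $f(x)$. So $\bigcup_kX_k$ is completely invariant, and it is $m$-null by ergodicity. Splitting $Z\in\mathcal Z_k$ according to the first good time after $k$ now gives
$$m(Z)\le C\sum_{n>k}4^{(n-k)/M}e^{-\alpha n}\le Ce^{-\alpha k}.\qquad\square$$

## 3. Proof of Theorem A

We use a weighted tower in the spirit of [KN], and a perturbation argument in the spirit of [KL1]. The tower does not depend on the hole.

### 3.1 The spaces

Let $\mathcal U$ be the Banach space of families $U=(u_{k,Z})_{k\ge0,\,Z\in\mathcal Z_k}$, with $u_{k,Z}$ a function on $Z$, such that
$$\|U\|=\sum_{k,Z}\sigma^k\|u_{k,Z}\|_Z<\infty.$$
Put
$$|U|=\sum_{k,Z}\int_Z|u_{k,Z}|\,dm,\qquad\pi U=\sum_{k,Z}L^k(1_Zu_{k,Z}).$$
By Lemma 1(c), the levels $k\ge j$ contribute at most $C(e^{-\alpha}/\sigma)^j\|U\|$ to $|U|$. With Helly's selection theorem, this shows that the unit ball of $\mathcal U$ is compact for $|\cdot|$.

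Give $\mathcal B=\pi\mathcal U\subset L^1(m)$ the quotient norm. It is a Banach space, and $c\|\psi\|_{L^1}\le\|\psi\|_{\mathcal B}\le\|\psi\|_I$. The operator $L$ is bounded on $\mathcal B$: split each lap of $f^k$ into laps of $f^{k+1}$. Multiplication by the indicator of an interval $J$ has norm at most $3$, since $Z\cap f^{-k}J$ is an interval. So the operators $L_H$ are uniformly bounded on $\mathcal B$.

**Lemma 2.** There are $N$ and $C$ such that, for every union $H$ of at most $q$ intervals, there is a positive operator $T_H$ on $\mathcal U$ with
$$\pi T_H=L_H^N\pi,\qquad|T_HU|\le|U|,\qquad\|T_HU\|\le\tfrac12\|U\|+C|U|.$$
Writing $T=T_\emptyset$, we also have $|(T-T_H)U|\le\omega(H)\|U\|$, where
$$\omega(H)=\sup_{k,Z}\sigma^{-k}m(Z\setminus f^{-k}S_N).$$

*Proof.* We define $T_H$ on one component $u=u_{k,Z}$ and extend linearly. Put $n=k+N$ and $u^H=u\cdot1_{S_N}\circ f^k$.

Split each $Y\in\mathcal Z_n$ with $Y\subset Z$ into sets $Y_k,\dots,Y_n$. The set $Y_k$ consists of the points with no good time in $(k,n]$. For $j>k$, the set $Y_j$ consists of those whose last good time in $(k,n]$ is $j$.

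Place $u^H1_{Y_k}$ in component $(n,Y)$. For $j>k$, place $L^j(u^H1_{Y_j})$ in component $(n-j,Y')$, where $Y'\in\mathcal Z_{n-j}$ contains $f^jY$. All assertions except the bound on $\|T_HU\|$ follow directly.

In the next estimates the constants do not depend on $N$. On $Y$, each condition of being good at a given time defines an interval. Each condition of lying in $H$ at a given time defines at most $q$ intervals. So $Y_j\cap f^{-k}S_N$ has at most $CN$ components.

By Lemma 1(a), the sets $Y_k$ contribute at most $CN\tau^N\sigma^k\|u\|_Z$. By Lemma 1(a),(b), the other sets contribute at most
$$CN\sum_{j=k+1}^n\tau^{n-j}D_j\sum_{X\in\mathcal Z_j,\,X\subset Z}m(X)\|u\|_X.$$
We have $\sum_X(\operatorname{var}_Xu)^{1/\beta}\le(\operatorname{var}_Zu)^{1/\beta}$. So Hölder's inequality and Lemma 1(c) give
$$\sum_Xm(X)\|u\|_X\le\int_Z|u|\,dm+2\sum_Xm(X)\operatorname{var}_Xu\le\int_Z|u|\,dm+Ce^{-\alpha\beta j}\|u\|_Z.$$
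Since $D_je^{-\alpha\beta j}\le C\sigma^j$, the total contribution of $u$ is at most
$$CN^2\tau^N\sigma^k\|u\|_Z+CN^2D_{k+N}\int_Z|u|\,dm.$$
Fix $N$ with $CN^2\tau^N\le1/4$. For large $k$ the second term is at most $\frac14\sigma^k\|u\|_Z$, by Lemma 1(c). For the finitely many other $k$ it is at most a constant times $\int_Z|u|\,dm$. $\square$

Iterating Lemma 2 gives
$$\|T_H^nU\|\le2^{-n}\|U\|+C|U|.\tag{2}$$
In particular, the powers of $T_H$ and of $L_H$ are bounded uniformly in $H$.

### 3.2 The closed system

By Lemma 2 and compactness, the theorem of Ionescu-Tulcea and Marinescu [IM] applies to $T$. It gives $T^n=\sum_\zeta\zeta^nP_\zeta+O(\vartheta^n)$ with $\vartheta<1$. The sum is finite, $|\zeta|=1$, and the $P_\zeta$ are finite-rank eigenprojections. The projection $P_1$ is the limit of the Cesàro means of $T^n$, so it is positive and contracts $|\cdot|$.

Take non-negative step functions $u_i\to\rho$ in $L^1(m)$, placed at level $0$. Then $P_1u_i$ is Cauchy in a finite-dimensional space, so it converges to some $U\ge0$. Since $L\rho=\rho$, we have $\|\pi P_1u_i-\rho\|_{L^1}\le\|u_i-\rho\|_{L^1}$. Hence $\rho=\pi U\in\mathcal B$.

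Some component of $U$ is bounded below by a positive constant on an interval. So $\rho\ge c$ on some interval $J$. Choose $n_1$ with $f^{n_1}J=I$. From $\rho=L^{n_1}\rho$ we obtain two facts.

* If $\phi$ is Hölder or $t\ge0$, then $\inf g>0$, so $\rho\ge c$ on $I$.
* If $t<0$, then $\rho$ is bounded away from $0$ near every point outside $PC_{n_1}$. This is the finite set in Theorem B(ii).

In all cases $m$ and $\mu$ are equivalent. By mixing, $L^n\psi\to\rho\int\psi\,dm$ weakly for each $\psi\in L^1(m)$. So $\pi P_\zeta=0$ for $\zeta\ne1$, and $\pi P_1U=\rho\int\pi U\,dm$ for all $U$. Thus, for some $\theta<1$,
$$\Big\|L^n\psi-\rho\int\psi\,dm\Big\|_{\mathcal B}\le C\theta^n\|\psi\|_{\mathcal B}.\tag{3}$$

Apply (3) to $\psi=1_J\rho$ for an interval $J$. As $L^n\psi$ vanishes off $f^nJ$, we get $\mu(J)(1-\mu(f^nJ))\le C\theta^n$. Using also $|f^nJ|\le\Lambda^n|J|$, we find $r_0,b>0$ such that, for all intervals $J$,
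$$|f^nJ|\le r_0\ \Longrightarrow\ \mu(J)\le C\theta^n,\qquad\text{and}\qquad\mu(J)\le C|J|^b.\tag{4}$$

### 3.3 The open system

We have $\mu(I\setminus f^{-k}S_N)\le N\mu(H)$. Since $m\ll\mu$, Lemma 1(c) shows that $\omega(H)\to0$ uniformly as $\mu(H)\to0$. Telescoping gives $|(T_H^n-T^n)U|\le Cn\omega(H)\|U\|$. By (2),
$$\|T_H^n(T_H^n-T^n)\|\le C2^{-n}+Cn\omega(H).$$
Put $F_H\psi=(\int\psi\,dm)\,L_H^{nN}\rho$. Passing to $\mathcal B$ and using (3),
$$\|L_H^{2nN}-F_H\|_{\mathcal B}\le C\big(2^{-n}+\theta^{nN}+n\omega(H)\big).\tag{5}$$

The rank-one operator $F_H$ has norm bounded independently of $n$ and $H$. It has the eigenvalue $w_0=\mu(S_{nN})$, which lies in $[0.9,1]$ if $nN\mu(H)\le0.1$. Its resolvent is $w^{-1}+F_H/(w(w-w_0))$, which is uniformly bounded on $\{|w|\ge\frac14,\ |w-w_0|\ge\frac14\}$.

Choose first $n$ and then $\mu_0$ so that (5) is small. By the Neumann series, a uniform resolvent bound on the same region holds along the segment from $F_H$ to $L_H^{2nN}$. Therefore the spectral projection $\Pi_H$ of $L_H^{2nN}$ for the disc $|w-w_0|<\frac14$ has rank one. It commutes with $L_H$, so $L_H\Pi_H=\lambda_H\Pi_H$ for some $\lambda_H$. Integrating the resolvent over $|w|=\frac14$ gives
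$$L_H^k=\lambda_H^k\Pi_H+O(\theta_1^k),\qquad\theta_1=4^{-1/(2nN)}\le|\lambda_H|^2,$$
uniformly in $H$. Increase $\theta$ so that $\theta\ge\sqrt{\theta_1}$.

For $\psi=\rho$ or $\psi=1$, and fixed $k$, the integral $\int L_H^k\psi\,dm=\int_{S_k}\psi\,dm$ tends to $1$ as $\mu(H)\to0$. So $\int\Pi_H\psi\,dm\ne0$ if $\mu_0$ is small. In particular,
$$\mu(S_k)=c_H\lambda_H^k+O(\theta_1^k),\qquad c_H\ne0.\tag{6}$$
Thus $\lambda_H=\lim\mu(S_{k+1})/\mu(S_k)\in(0,1]$ and $\operatorname{esc}(H)=-\log\lambda_H$. The operator $\Pi_H=\lim\lambda_H^{-k}L_H^k$ is positive and of rank one. This proves (c).

By invariance of $\mu$ and (6),
$$a_k(H)=\mu(S_k)-\mu(S_{k+1})=(1-\lambda_H)\mu(S_k)+O(\theta^k).$$
Also $1-k\mu(H)\le\mu(S_k)\le1$. Taking $k=K:=\lceil\log\mu(H)/\log\theta\rceil$ gives $1-\lambda_H=O(\mu(H))$. The same identity for general $k$ then gives (a).

For $k\le K$, both $\mu(S_k)$ and $\lambda_H^k$ equal $1+O(K\mu(H))$. By (6) with $k=K$, so does $c_H$. Then (6) gives (b) for $k\ge K$ as well. $\square$

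### 3.4 Reduction to short returns

Theorem A(a) gives
$$\operatorname{esc}(H)=a_K(H)+o(\mu(H))\quad\text{if }K\mu(H)\to0\text{ and }\theta^K=o(\mu(H)).\tag{7}$$
If $z$ is periodic, let $h$ be the local inverse of $f^p$ fixing $z$; it is a contraction. From now on $N$ is a free integer, with $N\ge p$ in the periodic case. For fixed $N$ and small $\varepsilon$, continuity gives
$$a_N(H_\varepsilon)=\begin{cases}\mu(H_\varepsilon)&z\text{ not periodic},\\ \mu(H_\varepsilon)-\mu(hH_\varepsilon)&z\text{ periodic}.\end{cases}\tag{8}$$
Finally, for $K\ge N$,
$$0\le a_N(H)-a_K(H)\le\mu(E_{N,K}),\qquad E_{N,K}=H\cap\bigcup_{N<n\le K}f^{-n}H.\tag{9}$$

## 4. Theorem B

### 4.1 Proof

Write $H=H_\varepsilon$. We claim that, if $\sigma$ was chosen close enough to $1$,
$$m(Z\cap f^{-k}H)\le C\sigma^km(H)\qquad(Z\in\mathcal Z_k).\tag{10}$$
In the bounded case this follows from $\sup g_k\le Ce^{-\alpha k}$.

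In case (iii) put $d=d_{k+k_0}$. The interval $(z-d,z+d)$ is either contained in $f^kZ$ or disjoint from it. If $\varepsilon\le d/2$, Koebe gives
$$m(Z\cap f^{-k}H)\le C\,m(Z)\,\frac{m(H)}{m(B(z,d/2))}.$$
If $\varepsilon>d/2$, this inequality is trivial. By Lemma 1(c), (10) holds for $\sigma\ge e^{-(\alpha-\kappa)}$.

From (10) and the definition of $\mathcal B$,
$$\int_H|\psi|\,dm\le Cm(H)\|\psi\|_{\mathcal B}.\tag{11}$$
By §3.2, $m(H)\le C\mu(H)$ for small $\varepsilon$. So (3) and (11) give
$$\mu(H\cap f^{-n}H)=\int_HL^n(1_H\rho)\,dm\le\mu(H)^2+C\theta^n\mu(H).$$
Take $K=\lceil2\log\mu(H)/\log\theta\rceil$. Then $\mu(E_{N,K})\le(C\theta^N+o(1))\mu(H)$. Since $N$ is arbitrary, (7)–(9) show that $R(\varepsilon)\to1$ in the non-periodic case. In the periodic case they give
$$R(\varepsilon)=1-\mu(hH)/\mu(H)+o(1).\tag{12}$$

Let $H^+$ and $H^-$ be the right and left halves of $H$. We claim that there are $\rho_\pm>0$, equal if $z$ is not postcritical, with
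$$\int_{H^\pm}|\rho-\rho_\pm|\,dm=o(m(H)).$$
The function $L^n1$ is continuous off $PC_{n+k_0}$. In the bounded case it has one-sided limits everywhere, and $\|\cdot\|_\infty\le C\|\cdot\|_{\mathcal B}$. So $L^n1\to\rho$ uniformly, which proves the claim in that case.

In case (iii), $z$ is not postcritical, and $\int_H|\rho-L^n1|\,dm\le C\theta^nm(H)$ by (11). Letting $\varepsilon\to0$ shows that $L^n1(z)$ is a Cauchy sequence. Its limit serves as both $\rho_+$ and $\rho_-$.

By conformality, $m(hH^\pm)=(g_p(z)+o(1))m_\pm$. If $Df^p(z)>0$, then $hH^\pm\subset H^\pm$. This includes the case $z\in\partial I$, where one half is empty. If $Df^p(z)<0$, then $hH^\pm\subset H^\mp$. Substituting in (12) completes the proof. $\square$

### 4.2 Scope of the hypotheses

Suppose $|Df^n(f(c))|\to\infty$ for all critical points, as in [DT1]. Then all Hölder potentials are admissible [LR2]. The hypothesis on $z$ in [DT1, Theorem 3.7] gives $d_n\ge cn^{-r}$ for some $r$, which implies (ii) for $t<0$.

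For $t>0$, note that $f^kJ=I$ implies $m(J)\ge(\inf g)^k$. By [BRSS, RS], for every $\gamma>0$, components of the $k$-th preimage of a sufficiently small interval have length $O(k^{-\gamma})$. Taking $\gamma>r$, we see that $B(z,d_n/2)$ covers $I$ within $o(n)$ iterates. So (iii) holds for every $\kappa>0$.

Suppose instead that $\chi_{\inf}>0$. By (4) for $t=1$, an interval $J$ covers $I$ within $O(\log(1/|J|))$ iterates. So (iii) holds whenever $d_n\ge ce^{-\kappa'n}$ with $\kappa'$ small. This excludes only a set of Hausdorff dimension zero. For $t=1$, any $\kappa'<\chi_{\inf}$ suffices.

## 5. Proof of Theorem C

Now $m$ is normalised Lebesgue measure and $\rho\ge c$. By invariance, $|f^{-n}E|\le C\mu(E)$ for all $E$ and $n$. After decreasing $b$ in (4), we may assume that $b<1$ and
$$|f^{-n}J|\le|J|^b\quad\text{for all small intervals }J\text{ and all }n\ge0.\tag{13}$$

### 5.1 Short returns have small Lebesgue measure

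**Lemma 3.** For each $A>0$ there are $C,d\ge1$ with the following property. Let $r$ be small and $n\le A\log(1/r)$. Let $W$ be an interval with $|f^jW|\le r$ for $0\le j<n$. Then every measurable $E\subset W$ satisfies
$$\frac{|f^nE|}{|f^nW|}\ge\Big(\frac{|E|}{C|W|}\Big)^d.$$

*Proof.* Call $j<n$ *close* if $f^jW$ is within $\sqrt r$ of a critical point. We bound the number of close times by an argument from [P].

Suppose that $j$ and $j+i$ are close to the same critical point $c_*$, of order $\ell>1$, and put $s=2\sqrt r$. Then $f^iB(c_*,2s)$ meets $B(c_*,s)$ and has length at most $C\Lambda^is^\ell$. By exactness it is not contained in $B(c_*,2s)$. So $C\Lambda^is^\ell\ge s$, and $i\ge c\log(1/r)$. Hence the number of close times is bounded in terms of $A$.

At every other time, non-flatness shows that $\log|Df|$ oscillates by at most $C\sqrt r$ on $f^jW$. So each stretch between close times has bounded distortion.

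Inequalities of the asserted form are preserved under a bounded number of compositions. It remains to treat one step on a small interval $W$ near $c_*$, where $|Df(x)|\asymp|x-c_*|^{\ell-1}$. Put $\varrho=\sup_W|x-c_*|$. Then $|fW|\le C\varrho^{\ell-1}|W|$. On at least half of $E$ we have $|x-c_*|\ge\varrho|E|/(8|W|)$, and $f$ is at most two-to-one on $W$. Therefore $|fE|/|fW|\ge c(|E|/|W|)^\ell$. $\square$

**Lemma 4.** For each $A\ge1$ there are $C,\gamma>0$ such that, for all small intervals $J$ and $1\le n\le A\log(1/|J|)$,
$$|J\cap f^{-n}J|\le Ce^{-\gamma n}|J|.$$

*Proof.* Put $r=|J|$ and $E=J\cap f^{-n}J$. We may assume that $E\ne\emptyset$ and that $n$ is large. We apply Lemma 3 with $4A/b$ and $r^{b/4}$ in place of $A$ and $r$.

Suppose first that $|f^jJ|>r^{b/2}$ for some $j\le n$, and take the least such $j$. By (13), $|f^jE|\le r^b$. So $(|E|/(Cr))^d\le r^{b/2}\le e^{-bn/(2A)}$, as required.

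Suppose now that $|f^jJ|\le r^{b/2}$ for all $j\le n$. Then $(|E|/(Cr))^d\le r/|f^nJ|$. It suffices to find a fixed $\eta>0$ for which $|f^nJ|\le e^{\eta n}r$ is impossible when $n$ is large. Assume this inequality holds.

Fix $B\ge1$ so large that $\Lambda\le e^{B/2}$, and that $Df^n$ oscillates by at most $1$ on intervals of length $e^{-Bn}$. Some point of $J$ has $|Df^n|\le e^{\eta n}$. If $r<e^{-Bn}$, enlarge $J$ to length $e^{-Bn}$ and call the new length $r$. In either case we now have
$$e^{-Bn}\le r\le e^{-n/A},\qquad J\cap f^nJ\ne\emptyset,\qquad|f^nJ|\le2e^{\eta n}r,\qquad\max_{j\le n}|f^jJ|\le r^{b/2}.$$

Define intervals $J_0=J$ and $J_{l+1}=J\cup f^nJ_l$, and put $x_l=|J_l|/r$. Suppose that
$$(Cx_l)^d\le r^{-b/4}.\tag{14}$$
Induction on $j\le n$, using Lemma 3 for $J\subset J_l$, gives
$$|f^jJ_l|\le(Cx_l)^d|f^jJ|\le r^{b/4}.$$
In particular $x_{l+1}\le1+2e^{\eta n}(Cx_l)^d$.

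Fix $l_*$ with $\theta^{l_*}\le e^{-2B}$. For $l\le l_*$ this recursion gives $\log x_l\le C'(1+\eta n)$, with $C'$ independent of $\eta$ and $n$. Since $r^{-b/4}\ge e^{bn/(4A)}$, condition (14) holds inductively for all $l\le l_*$ if $\eta$ is small and $n$ is large.

Thus $|f^{l_*n}J|\le|J_{l_*}|\le r^{b/4}\le r_0$. By (4), $r\le C\theta^{l_*n}\le Ce^{-2Bn}$. This contradicts $r\ge e^{-Bn}$. $\square$

### 5.2 From Lebesgue measure to $\mu$

Fix $A$ so large that $K=K(\varepsilon)=\lceil A\log(1/\varepsilon)\rceil$ satisfies $\theta^K\le\varepsilon^3$. Since $c\varepsilon\le\mu(H_\varepsilon)\le C\varepsilon^b$, formula (7) applies with this $K$.

For $0<\eta<1/2$ define the *collar*
$$\partial_\eta H_\varepsilon=\{x\in I:(1-\eta)\varepsilon\le|x-z|<\varepsilon\}.$$
Call $\varepsilon$ *$\eta$-clean* if the collar contains no point of $PC_{K+k_0}$.

**Lemma 5.** There are $C,d$ such that the following holds for small $\varepsilon$. Let $E\subset H_\varepsilon$ be measurable. If $E$ misses the collar, or if $\varepsilon$ is $\eta$-clean, then
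$$\mu(E)\le C\Big(\frac{|E|}{\eta\varepsilon}\Big)^{1/d}\mu(H_\varepsilon)+\varepsilon^2.$$

*Proof.* By (3) with $\psi=1$, we have $\mu(E)\le m(f^{-K}E)+\varepsilon^2$. Let $W$ be a component of $f^{-K}H_\varepsilon$ meeting $f^{-K}E$. We claim that $|f^KW|\ge\eta\varepsilon$.

Since $W\neq I$, it has a boundary point relative to $I$. So one endpoint of $f^KW$ is $z+\varepsilon$ or $z-\varepsilon$. If $E$ misses the collar, the claim follows. In general, the other endpoint is an extreme value of $f^K$ on $\overline W$. It is therefore the other point of $\{z\pm\varepsilon\}$, or a point of $PC_{K+k_0}\cap H_\varepsilon$. So the claim also holds for $\eta$-clean $\varepsilon$.

By (13), $|f^jW|\le(2\varepsilon)^b$ for $j\le K$. Lemma 3 gives
$$|W\cap f^{-K}E|\le C\big(|E|/(\eta\varepsilon)\big)^{1/d}|W|.$$
Sum over $W$, and use $|f^{-K}H_\varepsilon|\le C\mu(H_\varepsilon)$. $\square$

### 5.3 Most radii are clean

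**Lemma 6.** For each $\eta$ and all sufficiently small $r$, the radii in $[r,2r]$ that are not $\eta$-clean have measure at most $C\eta\log(1/\eta)\,r$. The constant $C$ is independent of $\eta$.

*Proof.* Put $J=B(z,2r)$. Fix $a\in(0,\frac12)$ so small that $f^n$ and $Df^n$ have Lipschitz constants at most $r^{-0.1}$ for all $n\le n_*:=\lfloor a\log(1/r)\rfloor$.

Suppose $1\le n\le n_*$ and $x\in J\cap f^{-n}J$. Put $\lambda_n=Df^n(z)$ and $v_n=f^n(z)-z$, so $|v_n|\le4r^{0.9}$. All points of $I$ within $2r/(|\lambda_n|+1)$ of $x$ lie in $B(z,4r)\cap f^{-n}B(z,4r)$. By Lemma 4, $|\lambda_n|+1\ge ce^{\gamma n}$. So there is $N=O(\log(1/\eta))$ such that $|\lambda_n-1|\ge1/\eta$ whenever such an $n$ is at least $N$.

Taylor's formula gives
$$f^n(z+v)=z+v_n+\lambda_nv+O(r^{1.7})\qquad(|v|\le4r^{0.9},\ z+v\in I).$$
Since $|f^nx-x|\le4r$, for $n\ge N$ the point $x$ is within $5\eta r$ of
$$z_n:=z-v_n/(\lambda_n-1).$$
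For two such times $n,n'$, expand the identity $f^n(f^{n'}z)=f^{n'}(f^nz)$. This gives $v_{n'}(\lambda_n-1)-v_n(\lambda_{n'}-1)=O(r^{1.7})$, so $z_n-z_{n'}=O(r^{1.7})$. Hence all points of $J$ that return to $J$ at some time in $[N,n_*]$ lie in a single interval of length $11\eta r$.

Now fix a critical point $c_*$. Consider the times $k\le K(r)+k_0$ for which $f^k(c_*)$ lies in $J$ but has no such return. Any $n_*$ consecutive integers contain at most $N$ of these times. So there are $O(N)$ of them in total.

Thus $J\cap PC_{K(r)+k_0}$ is covered by $O(N)$ intervals of length $11\eta r$. Each of these meets $\partial_\eta H_\varepsilon$ only for a set of $\varepsilon\in[r,2r]$ of measure $O(\eta r)$. $\square$

### 5.4 Conclusion

Let $E=E_{N,K}$ as in (9), with $H=H_\varepsilon$. If $z$ is periodic, add to $E$ the symmetric difference of $hH_\varepsilon$ and $H_{\varepsilon/\lambda}$, which has length $o(\varepsilon)$. By Lemma 4, $|E|\le(Ce^{-\gamma N}+o(1))\varepsilon$. By (7)–(9),
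$$|R(\varepsilon)-\Theta(\varepsilon)|\le2\mu(E)/\mu(H_\varepsilon)+o(1).$$
Fix $\eta$ and apply Lemma 5. Let $\varepsilon\to0$ and then $N\to\infty$. We find that $R(\varepsilon)-\Theta(\varepsilon)\to0$ along $\eta$-clean radii, and that
$$\limsup_{\varepsilon\to0}|R(\varepsilon)-\Theta(\varepsilon)|\le2\limsup_{\varepsilon\to0}\frac{\mu(\partial_\eta H_\varepsilon)}{\mu(H_\varepsilon)}.\tag{15}$$

By Lemma 6, for each $\zeta>0$ the set $\{\varepsilon:|R(\varepsilon)-\Theta(\varepsilon)|>\zeta\}$ has upper density at most $C\eta\log(1/\eta)$ at $0$. As $\eta$ is arbitrary, it has density zero. A diagonal argument over $\zeta=1/i$ gives (a).

Under the hypothesis of (b), the right side of (15) equals $2(1-(1-\eta)^s)$. Letting $\eta\to0$ gives (b). $\square$

## 6. Proof of Theorem D

### 6.1 The maps

Let $f_a(x)=1-ax^2$. Code orbits by $\mathtt L$ for $x<0$ and $\mathtt R$ for $x>0$. The map $f_2$ is conjugate to the full tent map by $x=-\cos\pi y$.

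Let $Q=[-\cos\frac\pi8,-\cos\frac\pi4]$, the closed cylinder $\mathtt{LLR}$ of $f_2$. Let $Q_0,Q_1,Q_2$ be the pullbacks of $Q$ along the words
$$\mathtt{LLRRLRR},\qquad\mathtt{LLRLRRR},\qquad\mathtt{LLRRRRR}.$$
They are disjoint closed intervals in the interior of $Q$, with $Q_0$ to the left of $Q_1$. Their images under $f^i$ miss $Q$ for $0<i<7$. The map $F=f^7$ sends each diffeomorphically onto $Q$, with
$$10<|DF|\le\Lambda_1:=4^7.$$
It preserves orientation on $Q_0$ and $Q_1$, and reverses it on $Q_2$.

All of this persists, with the same $Q$, for $a\in[a_0,2]$ if $a_0<2$ is close to $2$. Each $\omega\in\{0,1,2\}^{\mathbb N}$ is the $F$-itinerary of a point $x_\omega(a)\in Q$, continuous in $a$.

Since $f_{a_0}(x)>x$ on $[-1,0]$, there is $l_0\ge2$ with $f_{a_0}^{l_0}(0)\ge0$. On the other hand $f_2^{l_0}(0)=-1$. So for any prescribed $\omega$ there is $a\in(a_0,2)$ with
$$f_a^{l_0}(0)=x_\omega(a).$$

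Let $f=f_a$ on $I=[1-a,1]$. Its critical orbit lands in a hyperbolic Cantor set. So $0$ is non-recurrent, $f$ is Collet–Eckmann, and all cycles are repelling by Singer's theorem.

A restrictive interval would contain both $0$ and a point in the orbit of this Cantor set. Its length would be bounded below independently of $a$. For $a_0$ close to $2$, two consecutive iterates of it would then overlap, which is impossible. So $f$ is not renormalisable, and hence is topologically exact on $I$ [MS].

### 6.2 A bound for the density

Let $t=1$, $c_l=f^l(0)$ and $\Delta_l=|Df^{l-1}(c_1)|$. The *fold side* of $c_l$ is the side to which $f^l$ maps a small neighbourhood of $0$. Define the *spike* $s_l(x)=(\Delta_l|x-c_l|)^{-1/2}$ on the fold side, and $s_l=0$ on the other side. Then
$$\rho\le C+C\sum_{l\ge1}s_l.\tag{16}$$
This shape of the density is classical; compare [Ru]. We include the short proof.

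Regard $f$ as a polynomial on $\mathbb R$, and let $\Sigma_n(x)=\sum_{f^ny=x}|Df^n(y)|^{-1}\ge L^n1(x)$. By Koebe and disjointness of pullbacks, $\Sigma_n\le C$ on a fixed neighbourhood $U$ of $0$.

Fix a small $r$. For $x\in I$, pull $(x-r,x+r)$ back along each backward orbit of $x$ of length $n$. The orbits for which no pullback contains $0$ contribute at most $C$ to $\Sigma_n(x)$, again by Koebe.

For any other orbit, let the $l$-th pullback be the first that contains $0$, and let $y'$ be the corresponding preimage of $x$. The earlier pullbacks follow $c_{l-1},\dots,c_1$. By hyperbolicity, they contract exponentially and with bounded distortion if $r$ is small. Hence $y'\in U$, the point $x$ is on the fold side of $c_l$, and $|x-c_l|\asymp\Delta_l|y'|^2$. So $|Df^l(y')|^{-1}\asymp s_l(x)$.

There are at most two such $y'$ for each $l$, and $\Sigma_{n-l}(y')\le C$. Letting $n\to\infty$ proves (16).

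### 6.3 Proof of Theorem D(a)

The idea is to put a periodic point at an endpoint of the hole, with many successive spikes pointing towards it. The same mass then visits the hole many times but can escape only once.

**The itineraries.** Define words $w_1=0$ and $w_{j+1}=w_j^{2j}1$, and let $n_j$ be the length of $w_j$. For $j\ge2$, the word $w_j$ starts with $0$, and its unique longest run of $1$'s is the final one, of length $j-1$. So $w_j$ differs from all its non-trivial cyclic shifts.

Let $z$ have itinerary $\lim_jw_j$. This sequence has infinitely many $0$'s and arbitrarily long runs of $1$'s, so $z$ is not periodic.

Let $e_j$ be the least odd integer with $e_j\ge jn_j/100$. Take $\omega$ to be the concatenation of the words
$$2^{e_j}\,w_j^{3j}\,1,\qquad j=1,2,\dots$$
The number of symbols preceding the block $w_j^{3j}$ is $k_j=jn_j/100+O(n_j)$.

Put $y_i=F^i(x_\omega)=c_{l_0+7i}$ and $\Gamma_i=|DF^i(x_\omega)|\asymp\Delta_{l_0+7i}$. The postcritical points other than the $y_i$ stay a definite distance from $z$. Indeed, all but finitely many lie in a compact set disjoint from $Q$, and none equals $z$ because the orbit of $z$ avoids $Q_2$.

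Two points whose itineraries differ within the first $N$ symbols are at least $c\Lambda_1^{-N}$ apart. The itinerary of $y_i$ contains a $2$ within $O(i+1)$ symbols. Therefore $d_n\ge ce^{-\kappa n}$ for some $\kappa$.

**The holes.** The fold side of $y_i$ is constant along the block $w_j^{3j}$. It alternates with $j$, because each $e_j$ is odd. Take a large $j$ for which it is the left side, and write $w=w_j$, $n=n_j$, $k=k_j$.

Let $\xi$ be the point with itinerary $w^\infty$, let $\lambda=DF^n(\xi)$, and let $h:Q\to Q$ be the inverse branch of $F^n$ fixing $\xi$. Put $x_i=y_{k+in}$ for $0\le i\le j$, so that $hx_{i+1}=x_i$.

The itineraries of $z$ and $x_i$ begin with $w^{2j}1$ and $w^{3j-i}1$ respectively. So, by bounded distortion,
$$\varepsilon:=z-\xi\asymp\lambda^{-2j},\qquad x_i-\xi\asymp\lambda^{i-3j},\qquad\Gamma_{k+in}\asymp\Gamma_k\lambda^i,$$
with constants independent of $j$. Also $\xi<x_0<\dots<x_{j-1}<z$. Put
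$$H=H_\varepsilon=(\xi,\xi+2\varepsilon),\qquad u=(\lambda^{-3j}/\Gamma_k)^{1/2}.$$

**Lower bound for $\mu(H)$.** The interval $(hx_0,x_0)$ lies on the fold side of $x_0$ and has length $\asymp\lambda^{-3j}$. So it is a forward image of an interval $V$ adjacent to $0$ with $|V|\asymp u$. The intervals $(x_{i-1},x_i)$, $1\le i<j$, are disjoint subsets of $H$, and each is a forward image of $V$. By invariance,
$$\mu(H)\ge(j-1)\mu(V)\ge cju.$$

**Upper bound for $\mu(H\setminus hH)$.** We integrate (16) over $H\setminus hH$, dividing the terms into four groups.

1. Consider the constant term, the postcritical points other than the $y_i$, the $y_i$ with $i<k$, and the $y_i$ with $k\le i<k+jn$ and $i\not\equiv k\pmod n$. The itineraries of these $y_i$ differ from that of $z$ within $k+n$ symbols. So all these points are at distance at least $c\Lambda_1^{-k-n}$ from $z$. Since $\varepsilon\le C10^{-2jn}$ and $k=jn/100+O(n)$, we have $\varepsilon^{1/4}\Lambda_1^{k+n}\to0$. As $\sum\Delta_l^{-1/2}<\infty$, this group contributes at most $C\varepsilon\Lambda_1^{(k+n)/2}$. This is $o(u)$, because $u\ge c\varepsilon^{3/4}\Lambda_1^{-k/2}$.

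2. For $i\le j-2$ we have $x_i=hx_{i+1}\in hH$. The spike at $x_i$ points left, so it vanishes on $H\setminus hH$.

3. The spike at $x_{j-1}$ contributes at most $C\big((x_{j-1}-\xi)/\Gamma_{k+(j-1)n}\big)^{1/2}\le Cu$.

4. The spikes at $y_i$ with $i\ge k+jn$ contribute at most
$$C\sum_{i\ge k+jn}(\varepsilon/\Gamma_i)^{1/2}\le C(\varepsilon/\Gamma_{k+jn})^{1/2}\le Cu.$$

Hence $\mu(H\setminus hH)\le Cu$.

**Conclusion.** Points of $hH$ return to $H$ at time $7n$, and $7n\le K(\varepsilon)$ for large $j$. So $a_K(H)\le Cu$, and (7) gives
$$R(\varepsilon)\le C/j+o(1).$$
Thus $0$ is a limit point of $R$. By Theorem C, so is $1$. By (7), $0\le R\le1+o(1)$.

Finally, $\operatorname{esc}(H_\varepsilon)$ is non-decreasing in $\varepsilon$ and $\mu(H_\varepsilon)$ is continuous. So $R$ can only jump upwards as $\varepsilon$ increases. In passing from a value near $1$ to a value near $0$, it therefore takes every intermediate value. Its set of limit points is $[0,1]$. $\square$

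### 6.4 Proof of Theorem D(b)

Take $\omega=2^\infty$ and $z=x_\omega$. Then $z$ is postcritical, has period $7$, and $Df^7(z)<0$. The critical orbit is finite. Since $f$ is Collet–Eckmann, every Hölder potential is admissible [LR2].

**For every Hölder potential, $\rho_+\ne\rho_-$.** Extend $\rho$ by zero outside $I$, and let $[\rho](x)=\rho(x+)-\rho(x-)$. By §4.1, this jump is defined everywhere and vanishes off the postcritical set. It is non-zero at $c_1=1$. For $x\ne1$, the equation $L\rho=\rho$ gives
$$[\rho](x)=\sum_{f(y)=x}\operatorname{sign}(Df(y))\,g(y)\,[\rho](y).$$

Let $c_l$ be the first periodic point of the critical orbit. Every postcritical point other than $c_1$ and $c_l$ has exactly one postcritical preimage. So $[\rho](c_{l-1})\ne0$, and $[\rho]$ vanishes either everywhere or nowhere on the cycle. The equation at $c_l$ rules out the first possibility.

**Choice of potential.** Let $h:Q\to Q_2$ be the inverse branch of $F$. Let $y$ have itinerary $(2^r0)^\infty$, let $O$ be its $f$-orbit, and put $d=|y-z|$. All other points of $O\cap Q$ are at distance at least $10d$ from $z$.

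Let $U_1$ be the closed interval of length $2d$ with endpoint $z$ that contains $y$. Let $U_2$ be the closed interval of length $5d$ with endpoint $z$ on the other side. Take $r$ so large that $U_1\cup U_2\subset Q$, and that every $h^n$ has distortion at most $2$ on this union. Then $|h^nU_1|\le|h^nU_2|$ for all $n$.

The set
$$X=\bigcup_{n\ge1}\ \bigcup_{0\le i<7}f^i(h^nU_2)$$
is compact. Each of its points eventually enters $U_2$, so it is disjoint from $O$. Choose a Lipschitz function $v:I\to[0,1]$ that vanishes on $X$ and equals $1$ exactly on $O$. Let $\phi=sv$ with $s>0$.

We have $P(\phi)\ge s$, so $g\le e^{s(v-1)}\le1$. For a closed set $E$ disjoint from $O$, it follows that $m(E)\le2\sup_Eg\to0$ as $s\to\infty$. Thus $m$ concentrates near $O$, and $m(U_2)\to0$.

Since $g\le1$, we also have $m(fE)\ge m(E)$ whenever $f$ is injective on $E$. A small neighbourhood of any point of $O$ is mapped injectively into $U_1$ by some iterate. So $\liminf_{s\to\infty}m(U_1)\ge1/\#O$. Fix $s$ with $m(U_1)\ge2m(U_2)$.

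**Oscillation.** Since $v\ge0$, and $v=0$ on $X$, conformality gives
$$m(h^nU_1)\ge e^{-7nP(\phi)}m(U_1)\ge2e^{-7nP(\phi)}m(U_2)=2m(h^nU_2).$$
For $\varepsilon_n=|h^nU_1|$, one half of $H_{\varepsilon_n}$ therefore has at least twice the $m$-measure of the other. The heavier half alternates with $n$, because $h$ reverses orientation.

The fraction in (1) differs from $1$ by
$$\frac{(\rho_--\rho_+)(m_+-m_-)}{\rho_+m_++\rho_-m_-}.$$
Along $\varepsilon_n$, this quantity is bounded away from $0$ and alternates in sign. So $R(\varepsilon)$ has no limit. $\square$
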